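# Exact low-temperature asymptotics of the weak-coupling resistivity of the two-dimensional Bose-Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-temperature resistivity of weakly interacting bosons on a square lattice from the full linearized Boltzmann equation. Matching upper and lower bounds give the activation energy $4t$ and a closed-form prefactor, uniformly in the density. The prefactor scales as $T^{-3/2}$ at fixed phase-space density and as $\ln^2(t/T)$ at fixed density. The trial function used previously gives a power law instead of activation as $T\to0$.

## I. Introduction

A current in a clean lattice decays only when collisions hand momentum to the lattice. Atoms in optical lattices let one study this process without phonons or disorder, and their conductivity has been measured [1,2]. A cold Bose gas is an extreme case. Nearly all of its particles sit at the bottom of the band, so the resistivity is set by rare energetic collisions. Peierls argued that such umklapp events lead to an Arrhenius law [3]. Finding its prefactor requires the nonequilibrium distribution far out in the thermal tail. Here we solve this problem for the two-dimensional Bose-Hubbard model.

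The closest earlier work is that of Rizzatti and Mueller [4], who adapted a fermionic calculation [5]. They took the deviation from equilibrium to be proportional to the velocity, evaluated the resulting integrals numerically, and fitted the low-temperature data to $e^{-4t/T}$. Larger sets of trial functions, including the crystal momentum, have been used for fermions [6]. Any such calculation bounds the resistivity only from above. Other studies of lattice bosons treat hard-core particles [7,8] or strong coupling at high temperature [9]. Rigorous low-temperature solutions exist for electron-phonon scattering [10], but we know of none for the present model.

We prove a lower bound valid for every deviation from equilibrium, and construct a trial function that attains it. This confirms the activation energy proposed in Ref. [4], although we find that the ansatz used there is not itself activated. At fixed density even Peierls' choice, the crystal momentum, overestimates the resistivity by a diverging factor.

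Section II sets up the variational problem. Section III states and interprets the result, and Sec. IV discusses its limits. The proofs are in the appendices.

## II. The Model

The Hamiltonian is

$$H=-t\sum_{\langle i,j\rangle}b_i^\dagger b_j+\frac U2\sum_i b_i^\dagger b_i^\dagger b_ib_i .$$

We set $t$, $\hbar$, $k_B$, the charge and the lattice spacing to one, and measure energies from the band bottom. For $\mathbf k=(k_x,k_y)=(x,y)\in(-\pi,\pi]^2$,

$$\epsilon_{\mathbf k}=\omega(x)+\omega(y),\qquad \omega(x)=2-2\cos x,\qquad \mathbf v=\nabla\epsilon .$$

At temperature $T=1/\beta$ and fugacity $z=e^{-\beta m^2}<1$, the equilibrium occupation is $f=(z^{-1}e^{\beta\epsilon}-1)^{-1}$. The density is $n=\int f\,d^2k/(2\pi)^2$. With $N=1+f$ we have

$$f=ze^{-\beta\epsilon}N,\qquad f\le \frac{T}{\epsilon+m^2}\le N. \tag{1}$$

A collision $\mathbf k_1,\mathbf k_2\to\mathbf k_3,\mathbf k_4$ conserves momentum modulo $2\pi$. On $N_s$ sites its Born rate is $2\pi g^2N_s^{-2}\delta(E-E')$, where $E=\epsilon_1+\epsilon_2$ and $E'=\epsilon_3+\epsilon_4$. The matrix element $2U/N_s$, with each final pair counted once, gives $g^2=2U^2$. Equation (A2) in the preprint of Ref. [4] corresponds to $g^2=U^2/4$. Since $g^2$ is an overall factor, we leave it free.

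Write the deviation from equilibrium as $\beta fN\phi$, and define

$$d\Lambda=d^2k_1\,d^2k_2\,d^2k_3\,\delta(E-E'),\qquad \Delta\phi=\phi_1+\phi_2-\phi_3-\phi_4 .$$

The current and the dissipated power are

$$j[\phi]=\beta\int\frac{d^2k}{(2\pi)^2}fNv_x\phi,\qquad P[\phi]=\frac{g^2\beta z^2e^{-4\beta}}{4(2\pi)^5}D[\phi],$$

$$D[\phi]=\int d\Lambda\,e^{-\beta(E-4)}N_1N_2N_3N_4\,(\Delta\phi)^2. \tag{2}$$

By the variational principle [11], the exact resistivity of the linearized Boltzmann equation is

$$\rho=\inf_\phi\frac{P[\phi]}{j[\phi]^2}, \tag{3}$$

where $\phi$ runs over all bounded measurable functions.

Fix any $n_0>0$. Below, $X\simeq Y$ means $X=(1+o(1))Y$, and $X\lesssim Y$ means $X\le(1+o(1))Y$. Both refer to $T\to0$ and, unless a particular regime is specified, hold uniformly for $0<n\le n_0$. The positive constants $C$ and $\eta$ may change from line to line but do not depend on $T$, $n$ or $\phi$. We abbreviate $L=\ln(1/T)$.

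## III. Results

**Theorem.** *As $T\to0$, uniformly for $0<n\le n_0$,*

$$\boxed{\;\rho\simeq g^2\,\frac{z^2}{n^2}\left[\frac{\Gamma(1/4)^4}{16(2\pi)^{5/2}}\sqrt T+\frac{n}{12\pi}\ln^2\frac1T\right]e^{-4/T}.\;} \tag{4}$$

Equivalently, the infimum of $n^2D/j^2$ is asymptotic to $4\pi^2S$, where

$$S=a_0T^{3/2}+\frac{8\pi^2}{3}nTL^2,\qquad a_0=\frac{\sqrt{2\pi}}4\,\Gamma(1/4)^4. \tag{5}$$

Appendix C proves the lower bound and Appendix D the upper bound.

At fixed phase-space density $\mathcal D=4\pi nt/T$, the fugacity tends to $1-e^{-\mathcal D}$ and the first term dominates. Restoring units, with $\rho_0=(\hbar/e^2)(g/t)^2$,

$$\rho\simeq\rho_0\,\frac{\Gamma(1/4)^4}{4\sqrt{2\pi}}\left(\frac{1-e^{-\mathcal D}}{\mathcal D}\right)^2\left(\frac tT\right)^{3/2}e^{-4t/T}. \tag{6}$$

The numerical coefficient is about $17.2$, and $\mathcal D\to0$ gives the classical gas. This term comes from a whole line of threshold states, since every pair $(x,0),(\pi-x,0)$ has energy exactly $4t$. The colliding particles need not be near the band bottom or the van Hove point.

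At fixed density $z\to1$, and the second term dominates:

$$\rho\simeq\frac{\rho_0}{12\pi n}\ln^2\!\left(\frac tT\right)e^{-4t/T}. \tag{7}$$

The Drude relaxation rate is $\rho\,j[v_x]\simeq2n\rho$. It is therefore asymptotic to $(g^2/6\pi\hbar t)\ln^2(t/T)\,e^{-4t/T}$, independent of density. A weak density dependence of this rate was observed numerically in Ref. [4].

The following picture explains the squared logarithm and guides the proof. Consider a particle at $(\pi+u,y)$, close to the van Hove point, colliding with the highly occupied modes near $\mathbf k=0$. Bose-enhanced small-angle collisions carry it across the zone boundary at a rate of order $nT/|uy|$. Normal collisions that share its energy between two mid-band particles occur at a rate of order $n|u|^{-1/2}$.

The first process is faster when $|u|<T^2/y^2$. In this layer the particle recrosses the boundary many times, so most crossings cancel. Counting only jumps across the whole layer gives

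$$\int_{T^{2/3}}^{T^{1/2}}\frac{dy}{y}\int_{T^2/y^2}^{y}\frac{du}{u}=\frac{L^2}{24}.$$

Passage through a zone boundary in small steps is familiar from one-dimensional Wigner crystals [12]. The logarithmic cost of a transition layer is known from nonlocal models of phase boundaries [13].

Neither standard trial function reproduces Eq. (7), as we show in Appendix E. The velocity $\phi=v_x$ of Ref. [4] is relaxed by normal collisions, and gives

$$\rho_v\gtrsim\frac{g^2z^2T^4}{8192\pi^2n^2}. \tag{8}$$

For the classical gas this is an asymptotic equality, $\rho_v\simeq g^2T^2/512$. The coefficient is small, and this term overtakes Eq. (6) only below $T\approx0.3t$. That may explain why the data of Ref. [4] appear activated. The crystal momentum $\phi=k_x$ counts every recrossing, and at fixed density gives

$$\rho_k\ge C^{-1}g^2\,n\,T^{-2}e^{-4/T}. \tag{9}$$

Appendix E also confirms that Eq. (3) is linear in $T$ at high temperature, with a positive slope independent of $n$.

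## IV. Summary and Conclusions

We have obtained the leading low-temperature resistivity of the Boltzmann equation for bosons on a square lattice, including its constant, from the classical gas to the strongly degenerate one. Two mechanisms share the activation energy $4t$. One involves a line of threshold collisions, and the other a thin layer at the van Hove point.

The theorem concerns the kinetic equation, so $U\to0$ is taken before $T\to0$. We do not derive that equation from the Hamiltonian, and its exactness at weak coupling has been questioned for fermions [14]. At fixed $U$ the normal state requires $\mathcal D$ to stay below a value of order $\ln(t/U)$ [15]. Processes of higher order in $U$ also have lower thresholds: three particles with $k_x=\pi/3$ can undergo umklapp at energy $3t$.

Equation (7) is approached only logarithmically, so Eq. (6) is the form closer to experiments. We make no claim about the size of the corrections at laboratory temperatures.

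## Appendix A: Collision Kinematics

We use the scales

$$R=\sqrt{10TL},\qquad \ell=T^{2/3},\qquad w(y)=\frac{T^2}{y^2+\ell^2}\le\ell .$$

### 1. Collision frequency

**Lemma 1.** *The measure $\Lambda$ is finite. Its one-particle marginal density $\gamma(\mathbf k)$ is bounded on compact sets that avoid the four points $(\pm\pi/2,\pm\pi/2)$.*

*Proof.* Fourier transforming the delta function gives

$$\gamma(\mathbf k_1)=\int\frac{d\tau}{2\pi}F(\tau,x_1)F(\tau,y_1),\qquad F(\tau,x_1)=\int dx_2\,dx_3\,e^{i\tau\Delta\omega}.$$

At fixed $K=x_1+x_2$, the $x_3$ integral has modulus $2\pi|J_0(4\tau\cos\frac K2)|$. Hence $|F|\le C(1+|\tau|)^{-1/2}$.

At a critical point of the phase, $\sin x_2=\sin x_3=\sin x_4$, and the Hessian determinant is $12\cos^2x_2$ or $-4\cos^2x_2$. It can vanish only if $x_1=\pm\pi/2$. Away from these values stationary phase gives $|F|\le C/|\tau|$, locally uniformly in $x_1$. This bounds $\gamma$.

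Finally, $\int F\,dx_1=4\pi^2\int J_0^2\,dK\le C(1+|\tau|)^{-3/4}$. This is square integrable, so $\Lambda$ is finite. ∎

### 2. Pair coordinates

Put $\mathbf k_{1,2}=\mathbf K/2\pm(\theta,\vartheta)$ modulo $2\pi$, with $K_x=\pi+\kappa$ and $\kappa,K_y,\theta,\vartheta\in(-\pi,\pi)$. The Jacobian is one. Define

$$s=\sin\tfrac\kappa2,\qquad c=\cos\theta,\qquad Y=2\sqrt{\cos\tfrac{K_y}2}\,\sin\tfrac\vartheta2,$$

and use primes for the outgoing pair. Then

$$E=4+4sc+2\omega(K_y/2)+2Y^2,\qquad x_1+x_2=\kappa+\pi\,\mathrm{sgn}(c-s). \tag{A1}$$

We call a collision *umklapp* if $\Delta k_x\ne0$. This happens exactly when $s$ lies between $c$ and $c'$. In that case

$$|\Delta k_x|=2\pi,\qquad \max(sc,sc')\ge s^2,\qquad E\ge4+4s^2. \tag{A2}$$

If $\kappa=O(R)$ and $E\le4+R^2$, all $y$ components are $o(1)$, so $d\vartheta'\simeq dY'$. The measure on final states is then

$$d^2k_3\,\delta(E-E')\simeq\sum_{\pm}\frac{d\theta'}{4|Y'|},\qquad Y'^2=Y^2+2s(c-c'). \tag{A3}$$

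Let $\nu$ be the total mass of the final states. For $a>0$,

$$\int_{-\pi}^\pi(h+a\cos\theta)_+^{-1/2}\,d\theta\le2\pi|h-a|^{-1/2}.$$

This is immediate for $|h|>a$. For $|h|<a$, integrate over $\cos\theta$ and use $1+\cos\theta\ge1-h/a$. Consequently $\nu\le C\,\big|Y^2+2sc-2|s|\big|^{-1/2}$.

Now let $\mathbf k_1=\mathbf p$ and $\mathbf k_2=(\pi+u,y)$, with $\mathbf p,u,y=O(R)$. Then $\kappa=u+p_x$ and $4sc=\omega(p_x)-\omega(u)$. As a function of $u$, the quantity $Y^2+2sc-2|s|$ has slope $\pm1+O(R)$ on the two sides of $\kappa=0$. Therefore

$$\int_{|u|\le W}\nu\,du\le C\sqrt W\qquad\text{for }W=O(R). \tag{A4}$$

### 3. Small-angle collisions

Suppose in addition that $\mathbf k_3=\mathbf p+\mathbf q$ and $\mathbf k_4=(\pi+u',y')$, where $\mathbf q=(u-u',y-y')=O(R)$. Put $r=y'-p_y$. The identity

$$\omega(a)+\omega(a+b+d)-\omega(a+b)-\omega(a+d)=8\cos\!\left(a+\tfrac{b+d}2\right)\sin\tfrac b2\sin\tfrac d2$$

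gives $E-E'=2\alpha_1q_yr-2\alpha_2\kappa q_x$, with smooth factors $\alpha_i=1+O(R^2)$. Solving the constraint for $q_y$, $r$ or $\kappa$, respectively, we find

$$q_y\simeq\frac{\kappa q_x}{r},\qquad d\Lambda\simeq d^2p\,\frac{du\,du'\,dr}{2|r|}\simeq d^2p\,\frac{du\,d^2q}{2|q_y|}\simeq d^2p\,\frac{dr\,d^2q}{2|q_x|}. \tag{A5}$$

### 4. The threshold integral

**Lemma 2.** *For $0\le\delta<1$, let $\mathcal U_\delta$ be the set of umklapp collisions with $E\le4+R^2$ and $|c|,|c'|\ge\delta$. Then*

$$\int_{\mathcal U_\delta}e^{-\beta(E-4)}d\Lambda\simeq a_\delta T^{3/2},$$

*where $a_0$ is given in Eq. (5) and $a_\delta\to a_0$ as $\delta\to0$.*

*Proof.* By Eq. (A2), $\kappa=O(R)$. Replace $E$ by $(E+E')/2$ and set $\lambda=2\beta s$, so that $d\kappa\simeq T\,d\lambda$. Rescaling $K_y,Y,Y'$ by $\sqrt T$ sends the energy cutoff to infinity. The $K_y$ integral gives $\sqrt{2\pi T}$. In the variables $Y\pm Y'$ one finds

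$$\int dY\,dY'\,e^{-\beta(Y^2+Y'^2)}\delta(2Y^2-2Y'^2+h)=\tfrac12K_0(\beta|h|/2),$$

where $K_0$ is the modified Bessel function. We are left with

$$\frac{\sqrt{2\pi}}2T^{3/2}\int d\theta\,d\theta'\,d\lambda\;e^{-\lambda(c+c')}K_0(|\lambda||c-c'|),$$

restricted by the umklapp condition. That condition tends pointwise to $cc'<0$, where the $\lambda$ integral equals $\pi/(2\sqrt{|cc'|})$.

If $cc'>0$, umklapp requires $\lambda c>0$. Since $K_0(x)\le Cx^{-1/2}$, the integral over this half-line is at most $C|c^2-c'^2|^{-1/2}$, which is integrable in $\theta,\theta'$. Dominated convergence therefore applies, and

$$a_0=\frac{\sqrt{2\pi}}2\cdot\frac\pi2\cdot2\left(\int_{-\pi/2}^{\pi/2}\frac{d\theta}{\sqrt{\cos\theta}}\right)^2=\frac{\sqrt{2\pi}}4\,\Gamma(1/4)^4 .$$

For $a_\delta$ the last integral is restricted to $\cos\theta\ge\delta$. ∎

## Appendix B: The Distribution Below Threshold

Reflection in $x$ preserves $D$, and $j$ depends only on the odd part of $\phi$. We may thus take $\phi$ odd in $x$. The next lemma says that normal collisions force $\phi$ to be close to a multiple of $k_x$. It is a quantitative form of the classification of collisional invariants [16], uniform as $z\to1$.

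**Lemma 3.** *Let $T\le1$. For each such $\phi$ there is a number $\xi$ such that $\psi=\phi-\xi k_x$ satisfies, for every fixed $E_1<4$,*

$$\int_{\epsilon\le E_1}N^2\psi^2\,d^2k\le Ce^{-\eta\beta}D[\phi],\qquad \int\psi^2\,d^2k\le C\left(e^{5\beta}D[\phi]+\xi^2\right). \tag{B1}$$

*Proof.* Define $Q_M[\phi]=\int_{E\le M}(\Delta\phi)^2d\Lambda$, so that $Q_M\le e^{\beta(M-4)}D$. Let $B_b=[-b,b]^2$.

*Step 1: one scale.* Take $b\le1/2$ and set $\sigma^2=b^{-4}Q_{4b^2}[\phi]$. In this step, $\approx$ denotes equality up to a root-mean-square error $C\sigma$.

Let $G(\mathbf K,E)$ be the average of $\phi_1+\phi_2$ over pairs with given $\mathbf K$ and $E$. Then

$$Q_{4b^2}=2\int_{E\le4b^2}d^2k_1\,d^2k_2\;\nu\,(\phi_1+\phi_2-G)^2 .$$

For $E\le1$ we have $\nu\ge\pi/2$, as one sees by making the substitution $\vartheta\to Y$ in both directions. Hence $\phi_1+\phi_2\approx G$ on $B_b\times B_b$.

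Exchanging $y_1$ and $y_2$ preserves $\mathbf K$ and $E$, so

$$\phi(x_1,y_1)+\phi(x_2,y_2)\approx\phi(x_1,y_2)+\phi(x_2,y_1).$$

Average over $\mathbf k_2$ and use oddness. This gives $\phi(x,y)\approx h(x)$, where $h$ is the $y$ average of $\phi$. Thus $h(x_1)+h(x_2)\approx G$.

Now fix $|x_1|,|x_2|\le b/4$ and let $y_1,y_2$ be uniform on $[-b,b]$. The pair $(K_y,E)$ has density at least $1/(Cb^3)$ on the rectangle $|K_y|\le b/4$, $b^2/2\le E\le b^2$. Indeed, $E$ covers this interval as $\vartheta$ runs from $0$ to $7b/8$, and $|\partial E/\partial\vartheta|\le4b$. Averaging $G$ over the rectangle gives a function $H$ with

$$h(x_1)+h(x_2)\approx H(x_1+x_2)\quad\text{on }[-b/4,b/4]^2 .$$

Rescale this square to $[-1,1]^2$. Take a smooth even probability density $\zeta$ supported in $[-\frac14,\frac14]$, and put $\tilde H=H*\zeta*\zeta$. Then $h\approx\tilde H+\text{const}$. For $|x|\le\frac12$,

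$$\tilde H''(x)=\iint\big[H(x+a+a')-h(x+a)-h(a')\big]\zeta'(a)\zeta'(a')\,da\,da'=O(\sigma).$$

So $h$ is affine up to $O(\sigma)$, and oddness removes the constant. We conclude that $\phi\approx\xi_bk_x$ on $B_{b/8}$ for some $\xi_b$.

*Step 2: summing over scales.* Let $b=\frac12,\frac14,\dots$, stopping at the first value $b_*\le m$. At each of these scales, Eq. (1) and $N\ge1$ give $N_i\ge T/(8b^2)$ on collisions with $E\le4b^2$. Hence $\sigma\le Cb^2\sigma_0$, where $\sigma_0^2=\beta^4e^{-3\beta}D$.

Comparing consecutive boxes gives $|\xi_b-\xi_{b/2}|\le Cb\sigma_0$. With $\xi=\xi_{b_*}$, the root mean square of $\psi$ on $B_{b/8}$ is therefore at most $Cb^2\sigma_0$. We also have $N\le C/b^2$ on $B_{b/8}\setminus B_{b/16}$, and on all of $B_{b/8}$ when $b=b_*$. Summing,

$$\int_{B_{1/16}}N^2\psi^2\le C\sum_bb^2\sigma_0^2\le C\beta^4e^{-3\beta}D. \tag{B2}$$

*Step 3: higher energies.* Fix $M>0$. Call $\mathbf k$ *good* if it has a neighborhood $V$ such that, for all functions $\psi$,

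$$\int_V\psi^2\le C\Big(Q_M[\psi]+\int_{B_{1/16}}\psi^2\Big).$$

This notion does not involve $T$. We claim that every $\mathbf k$ with $\epsilon_{\mathbf k}<M$ is good. If not, the closed set of bad points contains a point $\mathbf k\neq0$ of least energy, and $\epsilon_{\mathbf k}<M$.

There is a collision $\mathbf p,\mathbf k\to\mathbf k_3,\mathbf k_4$ with $\mathbf p$ and $\mathbf k_3$ arbitrarily small, $\epsilon_4<\epsilon_{\mathbf k}$, and $\mathbf v_3\ne\mathbf v_4$. To find it, move a short distance from $(\mathbf p,\mathbf k)$ along the curve of final states, which is smooth there if $\mathbf v_{\mathbf p}\ne\mathbf v_{\mathbf k}$.

- If $\mathbf v_{\mathbf k}\ne0$, take $\mathbf p=0$. Then $\epsilon_3>0$, so $\epsilon_4<\epsilon_{\mathbf k}$.
- If $\mathbf k=(\pi,0)$ or $(\pi,\pi)$, take a small nonzero $\mathbf p$ along the $y$ axis. The curve is tangent to the $x$ direction, in which $\epsilon$ has a nondegenerate maximum at $\mathbf k$. The point $(0,\pi)$ is symmetric.

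We can also keep $\mathbf k_4$ away from the four points of Lemma 1. The momenta $\mathbf p,\mathbf k_3,\mathbf k_4$ are all good. Integrate

$$\psi_2^2\le4\left[(\Delta\psi)^2+\psi_1^2+\psi_3^2+\psi_4^2\right] \tag{B3}$$

over a small neighborhood of this collision. The marginal of $\mathbf k_2$ is bounded below near $\mathbf k$, by the implicit function theorem. The other marginals are bounded above, by Lemma 1. So $\mathbf k$ is good, a contradiction.

For $E_1<M<4$, Eq. (A2) gives $Q_M[\psi]=Q_M[\phi]$. Compactness, Eq. (B2), and $N\le C$ outside $B_{1/16}$ now yield the first estimate in Eq. (B1). For the second, take $M=9$ and use $Q_9[\psi]\le2e^{5\beta}D+C\xi^2$. ∎

## Appendix C: Lower Bound

Let $\phi=\xi k_x+\psi$ as in Lemma 3, and write $D=D[\phi]$.

### 1. The current

Integration by parts gives $j[k_x]=n-\int f(\pi,y)\,dy/2\pi\simeq n$, since $n\ge zT/C$. By Eq. (1), $Nv_x^2\le C$, so $\int N^2v_x^2\le C$. Split $j[\psi]$ at $\epsilon=3$ and apply the Cauchy-Schwarz inequality:

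$$|j[\psi]|\le C\beta z\left[\Big(\int_{\epsilon\le3}N^2\psi^2\Big)^{1/2}+e^{-3\beta}\Big(\int\psi^2\Big)^{1/2}\right].$$

With Eq. (B1) this gives

$$|j[\phi]|/n\le(1+o(1))|\xi|+Ce^{-\eta\beta}\sqrt D. \tag{C1}$$

### 2. Normal collisions near the van Hove point

By Eq. (1),

$$n_c\equiv\int_{|\mathbf p|\le T^3}f\,d^2p=4\pi^2n-O(TL). \tag{C2}$$

Let $Z$ be the set of points $(\pi+u,y)$ with $T\le|u|\le\sqrt T$ and $|y|\le\sqrt T$. We claim that

$$n_c\int_Z\frac{\psi^2}{\sqrt{|u|}}\,du\,dy\le CD. \tag{C3}$$

Consider collisions with $|\mathbf k_1|\le T^3$, $\mathbf k_2\in Z$ and $c'\,\mathrm{sgn}\,u\le-\frac12$. They have $E\le4+2T$. By Eq. (A1) they are not umklapp, so $\Delta\psi=\Delta\phi$. Both outgoing energies are at most $2+\sqrt3+o(1)<3.8$.

Integrate Eq. (B3) over these collisions against $f_1\,d\Lambda$. In Eq. (A3), $Y'^2$ is comparable to $|u|$, so the final states have mass at least $1/(C\sqrt{|u|})$. The left side therefore bounds that of Eq. (C3), up to a constant.

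On the right, the first term is at most $CD$. The $\psi_1$ term is controlled by Lemma 1 and Eq. (B1). At fixed $\mathbf k_1$ and $\mathbf k_3$ we have $|\partial_u(E-E')|=|v_{2x}-v_{4x}|\ge\frac12$. The marginal of $\mathbf k_3$ is thus at most $Cn_c\le C$, and likewise for $\mathbf k_4$. Equation (B1) controls these two terms as well, proving the claim.

### 3. Umklapp collisions

We now construct a measure $\mu$ on umklapp collisions such that

$$\int(\Delta\phi)^2d\mu\lesssim D,\qquad \int\psi_i^2\,d\mu=o(1)\,D\quad(i=1,\dots,4). \tag{C4}$$

Fix $\delta>0$. On $\mathcal U_\delta$ take $d\mu=e^{-\beta(E-4)}d\Lambda\le d\Lambda$. All four energies there are at most $2+2\sqrt{1-\delta^2}+o(1)$, so Eq. (C4) follows from Lemmas 1 and 3.

If $m>T^3$, then $n\le CTL$ and the second term of $S$ is negligible. In that case $\mathcal U_\delta$ suffices. If $m\le T^3$, we add the set $\mathcal V$ of small-angle collisions with

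$$|\mathbf p|\le T^3,\qquad L\ell\le|r|\le\frac{\sqrt T}L,\qquad uu'<0,\qquad Lw(r)\le|u|,|u'|\le\frac{|r|}L .$$

These are umklapp collisions with $\mathbf k_2,\mathbf k_4\in Z$. They satisfy $|q_x|\ge T$, $|q_y|\le C|q_x|/L$, $E-4=o(T)$ and $w(r)\simeq T^2/r^2$. On $\mathcal V$ take

$$d\mu=f_{\mathbf p}\,Tq_x^{-2}\,d\Lambda .$$

The first part of Eq. (C4) follows from Eq. (1). For the second, we read off the marginal densities from Eq. (A5).

- Those of $\mathbf k_1$ and $\mathbf k_3$ are at most $CTL^2f$ and $C\beta^2$, so Eq. (B1) applies.
- That of $\mathbf k_4$ is at most $Cn_cT/|ru'|\le CL^{-1/2}n_c|u'|^{-1/2}$, because $|u'|\ge Lw(r)$. Equation (C3) gives $\int\psi_4^2\,d\mu\le CL^{-1/2}D$.
- The same bound holds for $\mathbf k_2$, since $\partial y/\partial r\simeq1$ at fixed $\mathbf p,u,u'$.

The mass of this set is

$$\mu(\mathcal V)\simeq n_cT\int_{L\ell}^{\sqrt T/L}\frac{dr}r\left[6\ln\frac r\ell+O(\ln L)\right]\simeq\frac{n_cTL^2}{12}.$$

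Exchanging particles within each pair, and exchanging the two pairs, produces eight copies of $\mathcal V$. They are disjoint from each other and from $\mathcal U_\delta$, and we include them all. By Lemma 2 and Eq. (C2), in both cases the total mass of $\mu$ is asymptotic to

$$S_\delta=a_\delta T^{3/2}+\frac{8\pi^2}3nTL^2 .$$

Since $|\Delta k_x|=2\pi$ on the support of $\mu$, the triangle inequality in $L^2(\mu)$ and Eq. (C4) give $2\pi|\xi|\sqrt{S_\delta}\lesssim\sqrt D$. Equation (C1) then yields $n^2D/j^2\gtrsim4\pi^2S_\delta$, uniformly in $\phi$. Letting $\delta\to0$ proves the lower bound. ∎

## Appendix D: Upper Bound

Let $\chi(x)=\max(-1,\min(x,1))$, and take

$$\phi_*(\pi+u,y)=u-\pi\chi\big(u/w(y)\big),\qquad |u|\le\pi. \tag{D1}$$

This equals $k_x$ outside the layer $|u|<w(y)$, so $j[\phi_*]\simeq n$. It is bounded, and its Lipschitz constant on the torus is at most $C\beta^2$.

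### 1. Reduction to threshold

For $E>4+R^2$, the exponential in Eq. (2) is at most $T^{10}$. Relabel the particles so that $\epsilon_1$ is the smallest energy and $\epsilon_3\le\epsilon_4$. Then $N_2,N_4\le2$, $(\Delta\phi_*)^2\le C\beta^4\epsilon_3$ and $N_3\epsilon_3\le C$. Lemma 1 gives $\int N_1\,d\Lambda\le C$. These collisions contribute $O(T^6)$.

Any remaining collision with $\Delta\phi_*\ne0$ is umklapp or has a particle in the layer. In either case $\kappa=O(R)$ and $E\ge4-\ell^2$, so $e^{-\beta(E-4)}\lesssim1$. If one particle has $\epsilon\le R^2$, its partner lies within $O(R)$ of $(\pi,0)$.

Let $\tilde f$ equal $f$ for $\epsilon\le R^2$ and vanish otherwise. On these collisions,

$$N_1N_2N_3N_4\simeq(1+\tilde f_1+\tilde f_2)(1+\tilde f_3+\tilde f_4).$$

Hence $D[\phi_*]\lesssim D_0+4D_1+4D_2+O(T^6)$, where the Bose factors in $D_0$, $D_1$ and $D_2$ are $1$, $\tilde f_1$ and $\tilde f_1\tilde f_3$.

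### 2. No Bose factor

Collisions with no particle in the layer are covered by Lemma 2. A particle in the layer has a partner with $|\mathbf p|\le CR$. By Eq. (A4), such collisions contribute at most $CR^2\int\sqrt w\,dy\le CR^2TL$. Thus

$$D_0\lesssim4\pi^2a_0T^{3/2}. \tag{D2}$$

### 3. One Bose factor

Fix $\mathbf k_1=\mathbf p$, write $\mathbf k_2=(\pi+u,y)$, and put $W=w(y)+2|p_x|+10R^2$. By Eq. (A4), the region $|u|\le W$ contributes at most

$$C\int_{|y|\le CR}\sqrt W\,dy\le C\big(TL+R\sqrt{|\mathbf p|}\big).$$

For $|u|>W$, the particle $\mathbf k_2$ is outside the layer, $|\kappa|\ge5R^2$ and $sc<0$. Then $\Delta\phi_*\ne0$ forces $4sc'\ge-\ell^2$, either by Eq. (A2) or because an outgoing particle is in the layer.

Since also $4sc'\le R^2$, we have $|c'|\le\frac12$ and $2Y'^2\le E-4+\ell^2$. Solving the energy constraint for $\theta'$ bounds the mass of these final states by $C\sqrt{E-4+\ell^2}/|\kappa|$. With the factor $e^{-\beta(E-4)}$ this is at most $C\sqrt T/|\kappa|$. Its integral over $u$ and $y$ is at most $CR\sqrt T\,L$.

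Integrating both regions against $\tilde f_{\mathbf p}$ gives

$$D_1\le C\big(nTL^{3/2}+TR^{3/2}\big)=o(S). \tag{D3}$$

### 4. Two Bose factors

These are small-angle collisions. By symmetry, $D_2\lesssim2\int\tilde f_{\mathbf p}I(\mathbf p)\,d^2p$, where $I$ is the integral of $\tilde f_3(\Delta\phi_*)^2$ over collisions with $|\mathbf k_3|\ge|\mathbf p|$. On that set $f_3\le CT/q^2$. If $q\ge L|\mathbf p|$, this improves to $f_3\lesssim T/q^2$.

With $w'=w(y')$, write $\Delta\phi_*=\pi(X_1+X_2)$, where

$$X_1=\chi(u'/w')-\chi(u/w'),\qquad X_2=\chi(u/w')-\chi(u/w(y)).$$

The term $X_2$ vanishes unless $|u|\le\ell$. Since $|\partial_y\ln w|\le1/\ell$, it obeys $|X_2|\le\min(1,|q_y|/\ell)$. By Eq. (A5), its square contributes to $I$ at most

$$CT\ell\int\frac{d^2q}{q^2|q_y|}\min(1,q_y^2/\ell^2)\le CT .$$

By the triangle inequality, it does not affect the bounds of order $TL^2$ below.

For $X_1$ we use $q^2\simeq(u-u')^2(1+\kappa^2/r^2)$ and

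$$\int\frac{X_1^2\,du'}{(u-u')^2}\le\frac4{|u|+w'}+\frac{Cw'}{(|u|+w')^2}. \tag{D4}$$

Indeed, the left side is at most $4/(|u|-w')$ for $|u|>2w'$, and at most $8/w'$ always.

For general $\mathbf p$, integrate over $r$ and use $w'\ge T^2$:

$$I\le CT+CT\int_{|u|\le CR}\frac{\ln(1+CR^2/\kappa^2)}{|u|+T^2}\,du\le CTL^2 .$$

By Eq. (C2), momenta $|\mathbf p|>T^3$ thus contribute $O(T^2L^3)=o(S)$.

For $|\mathbf p|\le T^3$, we may replace $u$ by $\kappa$ and $w'$ by $w=w(r)$ on the right of Eq. (D4). The improved bound on $f_3$ can fail only if $|u-u'|<LT^3$. That range adds at most $C/w'$, and only for $|u|\le2w'$, so it merely changes $C$ in Eq. (D4). Therefore

$$I\lesssim\pi^2T\int_0^{CR}\frac{dr}r\int_{-\infty}^\infty\frac{r^2\,d\kappa}{r^2+\kappa^2}\left[\frac4{|\kappa|+w}+\frac{Cw}{(|\kappa|+w)^2}\right].$$

Note that $r/w=(r/\ell)^3+r/\ell$. The inner integral is at most $Cr/\ell$ for $r\le\ell$, and at most $24\ln(r/\ell)+C$ for $r>\ell$. As $\ln(R/\ell)\simeq L/6$, we obtain $I\lesssim\pi^2TL^2/3$, and so

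$$4D_2\le4\pi^2\cdot\frac{8\pi^2}3nTL^2+o(S). \tag{D5}$$

Equations (D2), (D3) and (D5) give $D[\phi_*]\lesssim4\pi^2S$. This completes the proof of the theorem. ∎

## Appendix E: Single Trial Functions and High Temperature

*Velocity.* For $\phi=\sin k_x$, integration by parts gives $j=\int f\cos k_x\,d^2k/(2\pi)^2\le n$. Near the band bottom, with relative momenta $\mathbf q$ and $\mathbf q'$, the leading terms are $E=K^2/2+2q^2$ and $\Delta\phi=-K_x(q_x^2-q_x'^2)/2$. Laplace's method gives

$$\int d\Lambda\,e^{-\beta E}(\Delta\phi)^2\simeq\frac{\pi T^2}2\cdot\frac\pi2\cdot\frac14\cdot\frac{\pi T^3}4=\frac{\pi^3T^5}{64}.$$

The four factors are the $\mathbf K$ integral, the mass of the final states, the angular average and the $\mathbf q$ integral. Since $N_i\ge1$, Eq. (8) follows. It is an asymptotic equality when $z\to0$.

*Crystal momentum.* At fixed density, $\ln(1/m)\simeq2\pi n/T$. Keep only the small-angle collisions with $uu'<0$ and

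$$|\mathbf p|\le m^{1/2},\qquad m^{1/3}\le|u|,|u'|\le m^{1/4},\qquad m^{1/5}\le|r|\le m^{1/6}.$$

By Eqs. (1) and (A5), each of these three integrations gives a logarithm. Thus $D[k_x]\ge C^{-1}T^2\ln^3(1/m)$, which is Eq. (9).

*High temperature.* Let $Q=Q_{16}[\phi]$, which includes all collisions. Step 1 of Lemma 3 with $b=\frac12$, followed by Step 3, gives $\int_{\epsilon\le3}(\phi-\xi k_x)^2\le CQ$ for some $\xi$. Umklapp collisions with all four energies below $3$ have positive measure, so Lemma 1 gives $\xi^2\le CQ$. Step 3 with $M=9$ then yields $\int\phi^2\le CQ$ for every $\phi$ odd in $x$.

At fixed $n$ and $\beta\to0$, we have $f=n(1+O(\beta))$ uniformly in $\mathbf k$. The bound just proved controls the resulting error in $j$, and the factors $n^2(1+n)^2$ cancel in Eq. (3). Hence

$$\rho=\frac{g^2T}{8\pi}\,(1+O(\beta))\,\inf_\phi\frac{Q_{16}[\phi]}{\left(\int v_x\phi\,d^2k\right)^2},$$

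where the infimum is positive and independent of $n$.
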